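\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{examp}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hilbert's fourth problem for Lorentzian distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lorentzian version of Hilbert's fourth problem is solved for continuous, timelike complete time separations in every dimension. If straight lines are maximizing, then the geometry is translation invariant, or anti-de Sitter space, or given by the X-ray transform of a nonnegative function on a convex body. No differentiability is assumed. On the whole affine space only the translation invariant geometries occur, even without completeness.
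\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the spacetime geometries in which free fall takes place along straight lines. For metric spaces the corresponding question is Hilbert's fourth problem. It asks for all continuous metrics on domains of projective space whose shortest curves are line segments. In a spacetime the metric is replaced by the time separation. This function satisfies the reverse triangle inequality, and its geodesics are longest curves. It also tends to zero at the light cone and vanishes beyond it. The last property has no counterpart for metrics, and it changes the answer completely.

The classical problem has a long history, see \cite{pap}. In the smooth case \cite{hamel} reduced it to a linear differential equation. Busemann constructed solutions from measures on the space of hyperplanes, and \cite{pog}, \cite{amb}, \cite{alex} and \cite{szabo} developed this construction into a description of all symmetric solutions. A symplectic description is given in \cite{ap}. Every convex domain carries an infinite dimensional family of solutions. Rigidity appears under additional assumptions, such as periodicity \cite{apbg} or constant curvature \cite{lizhao}.

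The Lorentzian question goes back to the theory of timelike spaces in \cite{bus}, where timelike versions of the Minkowski, Funk and Hilbert geometries are introduced. These examples are studied and extended in \cite{py1} and \cite{py2} as solutions of a timelike fourth problem. In particular \cite{py1} defines a Hilbert geometry between two antipodal convex bodies of the sphere, which is de Sitter space if the bodies are ellipsoids. Among smooth Lorentzian metrics the solutions have constant curvature by Beltrami's theorem. Beyond this case no classification seems to be known, not even for smooth Lorentz-Finsler surfaces.

Theorem \ref{main} gives the classification for continuous time separations whose timelike lines are infinitely long. The Minkowski geometries and anti-de Sitter space admit no further deformations. The remaining solutions are the spherical Hilbert geometries with a weight on the convex body, and they form infinite dimensional families. Theorems \ref{local} and \ref{affine} do not need completeness. The first shows that every solution is governed by one real analytic function. The second shows that the whole affine space carries only Minkowski geometries.

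The proofs start from the inequality between a broken and a straight segment. It implies that Hamel's equation holds across the light cone. In the metric case this equation says that the fiberwise Fourier transform of the Finsler metric lives on the space of hyperplanes, which is the principle behind \cite{pog} and \cite{szabo}. Here the metric is supported in a proper cone, so one obtains a Laplace transform and can use analytic continuation. The passage to a function on a convex body is related to the range conditions for the X-ray and Radon transforms in \cite{john} and \cite{hel}. Its positivity is proved by a maximum principle on a complex domain built from real lines, similar to the tubes of \cite{lem}.

The definitions and theorems are collected in Section \ref{results}. They are proved in Section \ref{proofs}.

\section{The results}\label{results}

Let $V$ be a real vector space of dimension $n+1\ge 3$ with a fixed volume element and an auxiliary norm. Denote by $S$ the sphere of rays in $V$, i.e. the double cover of projective space. Subsets of $S$ are identified with cones in $V$, and functions on $S$ with functions homogeneous of degree $0$. A ray and a vector spanning it are denoted by the same letter, and $x^\perp\subset V^*$ is the annihilator of $x$. An \emph{affine chart} is an open hemisphere $\{\rho>0\}$, $\rho\in V^*$, identified with the affine space $\{\rho=1\}$. For $y\ne -x$ the \emph{segment} $[x,y]$ is the shorter great circle arc from $x$ to $y$.

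\begin{definition}\label{def}
Let $\Omega\subseteq S$ be nonempty, open and connected. Let $\ell\ge 0$ be a continuous function on the set of pairs $(x,y)$ with $[x,y]\subset\Omega$, and write $x\ll y$ if $\ell(x,y)>0$. Then $\ell$ is a \emph{projective time separation} if the following holds.
\begin{itemize}
\item[(T1)] If $x\ll y\ll z$ lie in an affine chart and their convex hull is contained in $\Omega$, then $\ell(x,z)\ge \ell(x,y)+\ell(y,z)$.
\item[(T2)] If $y$ is an interior point of $[x,z]\subset \Omega$, then $\ell(x,z)=\ell(x,y)+\ell(y,z)$, and the two summands are both positive or both zero.
\item[(T3)] Every $x\in\Omega$ satisfies $x\ll y$ for some $y$. Further $x$ has a convex neighborhood with affine coordinates $(t,\bx)\in\R\times\R^{n-1}$ and a constant $c$ such that $|\bx(z)-\bx(y)|\le c\,(t(z)-t(y))$ for all $y\ll z$ in this neighborhood.
\end{itemize}
\end{definition}

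Condition (T2) says that lines are geodesics and keep their causal character. Condition (T3) says that the future of a point is nonempty and that the speed of light is finite. The definition includes the smooth Lorentz-Finsler metrics with straight geodesics, $\ell(x,y)$ being the proper time along a future directed timelike segment and zero otherwise.

A \emph{timelike line} is a component of the intersection of $\Omega$ with an oriented great circle whose segments have positive $\ell$. One calls $\ell$ \emph{complete} if every timelike line has infinite length in both directions. For a whole great circle this is automatic.

The \emph{time cone} at $x$ and its dual are
\begin{align*}
C_x&:=\{v\in V|\; x\ll x+sv\text{ for small }s>0\},\\
C_x^*&:=\{\xi\in x^\perp|\; \xi>0\text{ on }\overline{C_x}\setminus \R x\}.
\end{align*}
The cone $C_x$ is invariant under $\R x$ and is also regarded as a subset of $V/\R x$. This space carries the volume element $d_xv$, the quotient of the one on $V$ by the measure $ds$ on the lines $s\mapsto v+sx$. Set $\mathcal N:=\{(x,\xi)|\; x\in\Omega,\ \xi\in C_x^*\}$. The pairs in $\mathcal N$ describe the spacelike hyperplanes through points of $\Omega$.

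\begin{theorem}\label{local}
Let $\ell$ be a projective time separation on $\Omega$.
\begin{itemize}
\item[(1)] The limit $F(x,v):=\lim_{s\downarrow 0}\ell(x,x+sv)/s$ exists. On the open set $\{v\in C_x\}$ it is continuous, positive and concave in $v$, and $\ell(x,y)$ is the integral of $F$ along $[x,y]$.
\item[(2)] Near every point of $\mathcal N$ the Laplace transform
$$\Phi(x,\xi):=\frac1{n!}\int_{V/\R x}F(x,v)\,e^{-\xi(v)}\,d_xv$$
is a real analytic function of $\xi\in V^*$ alone.
\item[(3)] Two projective time separations on $\Omega$ which agree near one point coincide.
\end{itemize}
\end{theorem}

Next the three model geometries are described.

A \emph{Minkowski geometry} is an affine chart with $\ell(x,y)=F_0(y-x)$. Here $F_0$ is continuous and homogeneous of degree $1$. It is positive and concave on an open convex cone whose closure contains no line, and zero elsewhere.

Let $b$ be a symmetric bilinear form on $V$ with $2$ positive and $n-1$ negative squares. An \emph{anti-de Sitter geometry} is the domain $\{b(x,x)>0\}$ with one of its two time orientations, where on future directed timelike vectors $F$ is a constant positive multiple of
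$$\frac{\sqrt{b(x,x)b(v,v)-b(x,v)^2}}{b(x,x)}.$$

Finally let $K$ be a \emph{convex body}, i.e. a compact convex subset of an affine chart with nonempty interior. Set $\Omega_K:=S\setminus(K\cup -K)$. For an integrable function $f$ on $S$ which vanishes outside of $K$ consider the X-ray transform
\begin{equation}\label{Ff}
F_f(x,v):=\int_\R f(v+sx)\,ds,\qquad x\in\Omega_K,\ v\in V.
\end{equation}
Call $f$ \emph{admissible} if $f\ge0$ and if $F_f$ agrees almost everywhere with a continuous function which for every $x$ is positive and concave on $\inte(K+\R x)$. The \emph{weighted Hilbert geometry} $\ell_f$ on $\Omega_K$ is obtained by integrating this function along segments. For almost all pairs one has
\begin{equation}\label{lf}
\ell_f(x,y)=\int_0^\infty f(y-sx)\,\frac{ds}{s}.
\end{equation}
If $K$ is strictly convex, the characteristic function $1_K$ is admissible. Then \eqref{lf} is the logarithm of a cross ratio, and one obtains the spherical Hilbert geometry of \cite{py1} up to a factor.

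\begin{theorem}\label{main}
Every complete projective time separation is exactly one of the following:
\begin{itemize}
\item[(1)] a Minkowski geometry,
\item[(2)] an anti-de Sitter geometry,
\item[(3)] the weighted Hilbert geometry of a unique convex body $K$ and a unique admissible $f\in L^1(K)$.
\end{itemize}
Conversely all these geometries are projective time separations. Those in (1) and (2) are complete, and those in (3) are complete for instance if $f$ has a positive lower bound on $K$.
\end{theorem}

The domains in (2) and (3) contain great circles. For domains of affine space, the usual setting of Hilbert's problem, one therefore obtains the following.

\begin{cor}
If a domain in $\R^n$ carries a complete projective time separation, then it equals $\R^n$ and the geometry is a Minkowski geometry.
\end{cor}

\begin{examp}
The third family is infinite dimensional even for a fixed causal structure. Let $\partial K$ be smooth with positive curvature and $\varphi\in C_c^\infty(\inte K)$. Then $f=1_K+\e\varphi$ is admissible for small $|\e|$, and $\ell_f$ is complete, see Section \ref{converse}. If $K$ is an ellipsoid, $F_f$ is a smooth Lorentz-Finsler metric which agrees with a de Sitter metric near the light cones.
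\end{examp}

On the whole affine space completeness is not needed.

\begin{theorem}\label{affine}
Every projective time separation on $\R^n$ is a Minkowski geometry.
\end{theorem}

\begin{remark}
The continuity of $\ell$ at the light cone holds in every globally hyperbolic spacetime. The axioms of \cite{bus} do not require it, and the timelike Funk geometries do not have it. Such geometries are not classified here. The theorems fail for them. Indeed on the timelike pairs of Minkowski space one can add $T(y)-T(x)$ to $\ell(x,y)$ for any continuous time function $T$.
\end{remark}

\section{The proofs}\label{proofs}

Set $m:=n-1$. The letter $R$ denotes constants which may change from line to line. Three elementary facts will be used. Let $\mu$ be a probability measure on $\R^m$ whose density is concave on a bounded open convex set $B$ and zero elsewhere.
\begin{itemize}
\item[(C1)] The density is at most $n/\vol B$.
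\item[(C2)] The oscillation on $B$ of a linear function is at most a dimensional constant times its standard deviation.
\item[(C3)] If the covariance of $\mu$ is at least $\kappa\cdot\mathrm{id}$, then $B$ contains the open ball of radius $\kappa/\diam B$ around the barycenter.
\end{itemize}
For (C1) compare the density with a cone over $B$. For (C2) note that the sections of $B$ orthogonal to a direction of width $w$ have volume at most $m\vol B/w$, so the marginal density is at most $mn/w$. For (C3) let $X$ be an affine function of unit slope with $\inf_BX=0$. Then $\kappa\le \int X^2d\mu\le \diam B\int X d\mu$.

\subsection{Hamel's equation across the light cone}\label{sechamel}

\begin{lemma}\label{cones}
The set $\{(x,v)|\; v\in C_x\}$ is open and every $C_x$ is convex. If $x_j\to x$ in $\Omega$ and $v_j\to v$ with $v_j\in C_{x_j}$, then $v\in\overline{C_x}$.
\end{lemma}

\begin{proof}
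One works in a convex subset of $\Omega$ in an affine chart. Openness follows from (T2) and the continuity of $\ell$. Let $u,w\in C_x$ be short. For small $\e>0$ one has $x\ll x+\e u\ll x+w$. By (T1) and (T2) every point $z$ of $[x+\e u,x+w]$ satisfies $x\ll z$. Thus $C_x$ is convex.

For the last claim let $u\in C_x$. By the first two claims the cones $C_{x_j}$ contain a fixed ball around $u+v$ for large $j$. Hence $x-\delta(u+v)\ll x_j\ll x+\delta(u+v)$ for a small fixed $\delta>0$ and large $j$. Now (T1) and (T2) give $u+v\in C_x$. Let $u\to 0$.
\end{proof}

A \emph{time chart} is a box $U=I\times(-r,r)^m$ whose closure lies in a neighborhood as in (T3). As in \cite[Section 3.3]{suhr} the time coordinate is used to pass to a time dependent Lagrangian with bounded convex domains
$$B_z:=\{\bv\in\R^m|\; (1,\bv)\in C_z\},\qquad z\in U.$$
At this stage the Lagrangian is only a measure. Identify $\lambda=(\ba,\bv)\in\R^{2m}$ with the line $\lambda(t)=(t,\ba+t\bv)$. By (T2) there is a measure $\tau_\lambda$ without atoms on $\{t|\;\lambda(t)\in U\}$ such that $\tau_\lambda([s,t])=\ell(\lambda(s),\lambda(t))$. Define a finite measure $L$ on $U\times\R^m$ by
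$$\int\varphi\,dL:=\iiint\varphi(t,\ba+t\bv,\bv)\,d\tau_{(\ba,\bv)}(t)\,d\ba\,d\bv.$$
It is concentrated on $\{\bv\in B_z\}\subseteq\{|\bv|\le c\}$.

\begin{lemma}\label{hamel}
In the sense of distributions on all of $U\times\R^m$ one has
\begin{equation}\label{H}
\partial_{v_i}(\partial_t+\bv\cdot\partial_\bx)L=2\,\partial_{x_i}L,\qquad i=1,\dots,m.
\end{equation}
\end{lemma}

\begin{proof}
The claim is local. Choose a compact interval $J$ and an open convex set $\Lambda$ of lines with $\lambda(J)\subset U$. The function $\mathcal A(t,\lambda):=\tau_\lambda([\min J,t])$ is continuous, and $L=\partial_t\mathcal A$ in the coordinates $(t,\ba,\bv)$. The constant vector field $D_s=D^i_s:=\partial_{v_i}-s\,\partial_{a_i}$ on $\Lambda$ turns a line around its point $\lambda(s)$.

Fix $t_0<t_1<t_2$ in $J$. Set $\mathcal A_{jk}:=\mathcal A(t_k,\cdot)-\mathcal A(t_j,\cdot)$ and
$$X:=\frac{D_{t_0}}{t_1-t_0},\qquad Y:=\frac{D_{t_2}}{t_1-t_2}.$$
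The lines $\lambda+hX$ and $\lambda+hY$ meet at time $t_1$ and form a broken line from $\lambda(t_0)$ to $\lambda(t_2)$. The inequality
\begin{equation}\label{corner}
\mathcal A_{01}(\lambda+hX)+\mathcal A_{12}(\lambda+hY)\le \mathcal A_{01}(\lambda)+\mathcal A_{12}(\lambda)
\end{equation}
holds by (T1) if both lines are timelike. It is trivial if neither is.

Let $\lambda$ range over a compact subset of $\Lambda$. If exactly one of the two lines is timelike, the left hand side is uniformly $o(1)$ as $h\to0$, because $\mathcal A_{01}$ and $\mathcal A_{12}$ are continuous and both vanish on the other line. By Lemma \ref{cones} the set of timelike lines in $\Lambda$ meets every line parallel to $X$ or $Y$ in an interval. Therefore this case occurs only on a set of measure $O(|h|)$.

Thus \eqref{corner} holds up to $o(|h|)$ after integration against a nonnegative test function. Using both signs of $h$ one obtains $X\mathcal A_{01}+Y\mathcal A_{12}=0$. For the distributions $G(t):=D_t\mathcal A(t,\cdot)$ on $\Lambda$ this reads
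$$\frac{G(t_1)-G(t_0)}{t_1-t_0}=\frac{G(t_2)-G(t_1)}{t_2-t_1}.$$
So $G$ is affine, and $0=\partial_t^2G=D_t\partial_tL-2\partial_{a_i}L$. The substitution $\bx=\ba+t\bv$ turns $D_t$, $\partial_t$ and $\partial_{a_i}$ into $\partial_{v_i}$, $\partial_t+\bv\cdot\partial_\bx$ and $\partial_{x_i}$, respectively. This gives \eqref{H}.
\end{proof}

Differentiating \eqref{H} with respect to $v_j$ yields
\begin{equation}\label{sym}
\partial_{v_i}\partial_{x_j}L=\partial_{v_j}\partial_{x_i}L\qquad\text{and}\qquad(\partial_t+\bv\cdot\partial_\bx)\,\partial_{v_i}\partial_{v_j}L=0.
\end{equation}
For a multi-index $\alpha$ denote by $M_\alpha$ the push-forward of $\bv^\alpha L$ to $U$.

\begin{lemma}\label{moments}
One has
\begin{equation}\label{rec}
(|\alpha|+n)\,\partial_{x_i}M_\alpha=-\alpha_i\,\partial_tM_{\alpha-e_i}.
\end{equation}
Further $M_\alpha=\sum_{|\beta|\le|\alpha|}M_{\alpha\beta}(t)\,\bx^\beta$ with real analytic coefficients, and
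$$|\partial_t^kM_{\alpha\beta}|\le k!\,R^{|\alpha|+k+1}$$
with $R$ independent of $\alpha$, $\beta$ and $k$.
\end{lemma}

\begin{proof}
Integrating \eqref{H} against $\bv^\alpha$ gives
$$2\,\partial_{x_i}M_\alpha=-\alpha_i\partial_tM_{\alpha-e_i}-\sum_j\alpha_i\partial_{x_j}M_{\alpha-e_i+e_j}.$$
For $j\neq i$ the $j$-th summand equals $(\alpha_j+1)\partial_{x_i}M_\alpha$, as one sees by integrating the first identity in \eqref{sym} against $\bv^{\alpha+e_j}$. So the sum is $(|\alpha|+m-1)\partial_{x_i}M_\alpha$, which proves \eqref{rec}.

By \eqref{rec} all $\bx$-derivatives of $M_\alpha$ of order $|\alpha|+1$ vanish. Thus $M_\alpha$ has the stated form with distributions $M_{\alpha\beta}$. Expansion in Legendre polynomials shows that each coefficient of a polynomial of degree at most $d$ is its integral over $(-r,r)^m$ against a fixed function bounded by $R^{d+1}$. Hence $M_{\alpha\beta}$ is a measure of total variation at most $R^{|\alpha|+1}$. Iterating \eqref{rec} gives
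\begin{equation}\label{iter}
\partial_t^kM_\alpha=(-1)^k\prod_{j=1}^k\frac{|\alpha|+n+j}{\alpha_1+j}\cdot\partial_{x_1}^kM_{\alpha+ke_1}.
\end{equation}
The product is at most $2^{|\alpha|+n+k}$, and $(\beta_1+k)!/\beta_1!\le k!\,2^{|\alpha|+k}$. Comparing coefficients bounds the total variation of $\partial_t^kM_{\alpha\beta}$ by $k!R^{|\alpha|+k+1}$. These bounds for $k$ and $k+1$ imply the pointwise estimate.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

(1) Work in a time chart. Let $\chi_\e\ge0$ be a mollifier on $\R^n$, and let $L_\e$ be the convolution of $L$ with $\chi_\e$ in the variable $z=(t,\bx)$. It is the continuous function
$$L_\e(z,\bv)=\iint\chi_\e(z-\lambda(s))\,d\tau_\lambda(s)\,d\ba,\qquad\lambda=(\ba,\bv).$$
By Fubini's theorem the integral of $L_\e\,dt$ along a segment $[y,z]$ with $t(y)<t(z)$ is $\ell_\e(y,z):=\int\chi_\e(w)\,\ell(y-w,z-w)\,dw$.

The measures $L_\e(z,\bv)d\bv$ have uniformly bounded supports, and their moments converge locally uniformly to $M_\alpha(z)$. Thus they converge weakly, locally uniformly in $z$, to measures $L_z$. These depend continuously on $z$ and disintegrate $L$.

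A compact convex set $B\subset B_{z_0}$ is contained in $B_z$ for all $z$ near $z_0$. Near $z_0$ and for small $\e$ the function $\ell_\e$ therefore satisfies the reverse triangle inequality for segments with slopes in $B$. Shrinking the triangles shows that $L_\e(z,\cdot)$ is concave on $B$. Weakly convergent nonnegative concave functions converge locally uniformly in the interior. Consequently $L_\e$ converges locally uniformly on $\{\bv\in B_z\}$ to a continuous function $L(z,\bv)$. It is concave in $\bv$, it is the density of $L_z$ on $B_z$, and its integral along timelike segments is $\ell$. Hence $F$ exists and $F(z,(1,\bv))=L(z,\bv)$. Outside of $C_z$ one has $F=0$ by (T2).

For almost every $z$ the measure $L_z$ is concentrated on $B_z$. Approximate an arbitrary $z$ by such points. By Lemma \ref{cones} and (C1) the limit $L_z$ has a bounded density and is supported in $\overline{B_z}$. So $L_z$ is concentrated on $B_z$ for every $z$.

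Assume that $L(z,\cdot)$ has a zero in $B_z$. Then $L_z=0$ by concavity. Since $M_0$ does not depend on $\bx$, all $M_\alpha$ vanish on the slice $\{t=t(z)\}$. By \eqref{iter} and analyticity $M_0$ vanishes identically, contradicting (T3).

(2) By Lemma \ref{cones} the set $\mathcal N$ is open in the manifold $\{(x,\xi)\in S\times V^*|\;\xi\ne0,\ \xi(x)=0\}$. It is connected, since its fibers over $\Omega$ are convex and nonempty. The projection $\mathcal N\to V^*$ is a submersion.

Given $(x,\xi)\in\mathcal N$, choose volume preserving linear coordinates $(\rho,t,\bx)$ on $V$ with $x=(1,0,0)$ and $t=\xi$. By Lemma \ref{cones} a small box around $x$ in $\{\rho=1\}$ is a time chart. For a point $z=(t_0,\ba)$ in it and small $\bk\in\R^m$, integration along rays gives
\begin{equation}\label{Phichart}
\Phi\big(z,\ t-t_0\rho+\bk\cdot(\bx-\rho\ba)\big)=\int(1+\bk\cdot\bv)^{-n-1}\,dL_z(\bv).
\end{equation}
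For $t_0=0$ and $\bk=0$ this is $M_0(0,\ba)$, which is independent of $\ba$. Thus $\Phi$ is locally constant on the fibers of $\mathcal N\to V^*$, i.e. it is locally a function of $\xi$. For $\ba=0$ the right hand side of \eqref{Phichart} is a series $\sum c_\alpha M_{\alpha0}(t_0)\bk^\alpha$ with $|c_\alpha|\le R^{|\alpha|+1}$. It is analytic near $(t_0,\bk)=0$ by Lemma \ref{moments}. Since $\Phi$ is homogeneous of degree $-n-1$ in $\xi$, the claim follows. Denote the resulting analytic germ at $\xi\in V^*$ by $\Phi_{x,\xi}$.

(3) Let $x\in\Omega$ be a limit of points near which the two metrics $F$ agree. By Lemma \ref{cones} the two cones at $x$ agree. For $\xi\in C_x^*$ the two germs $\Phi_{x,\xi}$ agree by the identity theorem. A positive measure is determined by its Laplace transform on any open set where that is finite. So the metrics agree near $x$, and the claim follows from the connectedness of $\Omega$. \qed

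\subsection{Proof of Theorem \ref{affine}}

Let $x,y\in\R^n$ and $v\in C_x$. For $s>0$ set $z:=x-sv$. One has $z\ll x\ll x+rw$ for all $w\in C_x$ and $r>0$. Letting $r\to\infty$ shows $C_x\subseteq\overline{C_z}$, hence $C_x\subseteq C_z$. For large $s$ one has $y-z\in C_x$, so $z\ll y$ and $v+(y-x)/s\in C_y$. It follows that $C_x\subseteq\overline{C_y}$. Thus the cones are constant.

Consequently all boxes in one coordinate system are time charts. The polynomials $M_\alpha(t,\cdot)$ are bounded on $\R^m$ by $c^{|\alpha|}M_0(t)$, so they are constant. By \eqref{iter} they do not depend on $t$ either. Hence $L_z$ is independent of $z$, and $\ell(x,y)=F_0(y-x)$. The function $F_0$ is continuous because $\ell$ is. \qed

\subsection{Continuation along spacelike hyperplanes}\label{seccont}

Let $\Psi$ be a positive analytic function, homogeneous of degree $-n-1$, on an open cone $N\subset V^*\setminus\{0\}$. Call a pair $(x,\zeta)\in\mathcal N$ with $\zeta\in N$ \emph{regular} for $\Psi$ if $\Phi_{x,\zeta}$ is the germ of $\Psi$ at $\zeta$. For $\zeta\in N$ define polynomials on $V^*$ by
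$$P_k(\eta):=\frac{(-1)^k\,n!}{(n+k)!}\,d^k\Psi_\zeta(\eta,\dots,\eta),\qquad Q_\zeta:=\frac{P_2}{P_0}-\Big(\frac{P_1}{P_0}\Big)^2.$$
Cauchy's estimates give
\begin{equation}\label{cauchy}
|P_k(\eta)|\le R^{k+1}|\eta|^k
\end{equation}
for real and complex $\eta$, locally uniformly in $\zeta$. The function $\psi:=\Psi^{-1/(n+1)}$ is homogeneous of degree $1$ and satisfies $d^2\psi=-(n+2)\psi\, Q$. In particular $Q_\zeta$ is a quadratic form on $V^*/\R\zeta$. The linear form $P_1/P_0$ is a vector $y_\zeta\in V$ with $\zeta(y_\zeta)=1$.

For a regular pair let $\mu_{x,\zeta}$ be the measure with density $F(x,\cdot)$ on the hyperplane $\{\zeta=1\}\subset V/\R x$. As in \eqref{Phichart} one has $\Psi(\zeta+\eta)=\int(1+\eta)^{-n-1}d\mu_{x,\zeta}$ for small $\eta\in x^\perp$. Therefore
\begin{equation}\label{Pk}
\int\eta^k\,d\mu_{x,\zeta}=P_k(\eta)\qquad\text{for all }\eta\in x^\perp.
\end{equation}
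So $\mu_{x,\zeta}$ has mass $\Psi(\zeta)$ and barycenter $y_\zeta$. Its covariance is the restriction of $Q_\zeta$ to $x^\perp/\R\zeta$, which is thus positive definite. Letting $k\to\infty$ in \eqref{cauchy} and \eqref{Pk} bounds the support:
\begin{equation}\label{supp}
|v|_{V/\R x}\le R\,\zeta(v)\qquad\text{for all }v\in C_x.
\end{equation}
Here $R$ is locally uniform in $\zeta$ and independent of $x$.

\begin{lemma}\label{clopen}
The regular pairs form an open and closed subset of $\{(x,\zeta)\in\Omega\times N|\;\zeta(x)=0\}$.
\end{lemma}

\begin{proof}
Openness follows from Theorem \ref{local}. By the first claim of Lemma \ref{cones} the inequality \eqref{supp} passes to a limit of regular pairs. So the limit lies in $\mathcal N$, and it is regular by the identity theorem.
\end{proof}

From here until the end of Section \ref{secdef} it is assumed that $\ell$ is complete.

\begin{lemma}\label{extension}
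Let $(x,\xi)\in S\times N$ be a limit of regular pairs. If $Q_\xi$ is positive definite on $x^\perp/\R\xi$, then $x\in\Omega$ and $(x,\xi)$ is regular.
\end{lemma}

\begin{proof}
Set $y:=y_\xi$. Since $\xi(x)=0$ and $\xi(y)=1$, there is an affine chart through $x$ which is parallel to $y$. Choose a small ball $N'$ around $\xi$. Then choose a small ball $U$ around $x$ in the chart, such that $N'\cap z^\perp\neq\emptyset$ for all $z\in U$. Call $z\in U\cap\Omega$ regular if $(z,\zeta)$ is regular for one, hence by Lemma \ref{clopen} for all, $\zeta\in N'\cap z^\perp$. The regular points form an open and closed subset of $U\cap\Omega$, and they accumulate at $x$.

For these pairs the masses and supports of $\mu_{z,\zeta}$ are uniformly bounded, and the covariances are uniformly positive definite. By (C3) the supports contain balls of a fixed radius around $y_\zeta$. By (C1) the densities are uniformly bounded. After shrinking $N'$ and $U$ there is thus a ball $B\subset V$ around $y$ such that $B\subset C_z$ and $F(z,\cdot)\le R$ on $B$ for all regular $z$.

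Consider a segment in $U$ which starts at a regular point and has its direction in $B$ or $-B$. Its maximal initial piece in $\Omega$ consists of regular points. Up to orientation this piece is timelike and of finite length. By completeness it is the whole segment.

Now choose $\delta>0$ with $x-\delta y\in U$. The segment from a regular point close to $x$ to $x-\delta y$ shows that $x-\delta y$ is regular. The segment from there to $x$ shows that $x$ is regular.
\end{proof}

\begin{lemma}\label{global}
Let $f\ge0$ be a finite measure with compact support in an affine hyperplane $\{\xi=1\}\subset V$, and let $K$ be the convex hull of its support. Set
$$N:=\{\zeta|\;\zeta>0\text{ on }K\},\qquad\Psi(\zeta):=\int\zeta^{-n-1}df.$$
Let $\Omega_0\subseteq S\setminus(K\cup-K)$ be open and connected, and assume that $K$ and $x$ span $V$ for every $x\in\Omega_0$. If one pair $(x,\zeta)$ with $x\in\Omega_0$ is regular, then $\Omega_0\subseteq\Omega$. Further for every $x\in\Omega_0$ the measure $F(x,v)\,d_xv$ is the image of $r^n\,dr\,df(p)$, $r>0$, under $(r,p)\mapsto rp+\R x$.
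\end{lemma}

\begin{proof}
The set $Z:=\{(x,\zeta)\in\Omega_0\times N|\;\zeta(x)=0\}$ is connected, since its fibers over $\Omega_0$ are convex and nonempty. The number $Q_\zeta(\eta)$ is the variance of $\eta/\zeta$ with respect to the normalization of $\zeta^{-n-1}f$. If it vanishes for some $\eta\in x^\perp$, then $\eta$ differs from a multiple of $\zeta$ by a form which annihilates $K$ and $x$. So $Q_\zeta$ is positive definite on $x^\perp/\R\zeta$ throughout $Z$. By Lemmas \ref{clopen} and \ref{extension} all pairs in $Z$ are regular. The two measures in the claim then have the same Laplace transform $n!\,\Psi$ on $N\cap x^\perp$.
\end{proof}

Now fix $(x_0,\xi)\in\mathcal N$ and let $\Psi$ represent $\Phi_{x_0,\xi}$. Let $G$ be the set of $x\in S$ with $\xi(x)=0$ for which $Q_\xi$ is positive definite on $x^\perp/\R\xi$. Let $H$ be the component of $G$ containing $x_0$. By Lemmas \ref{clopen} and \ref{extension}
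\begin{equation}\label{Hreg}
H\subset\Omega,\text{ and $(x,\xi)$ is regular for every }x\in H.
\end{equation}
The form $Q_\xi$ is positive definite on a hyperplane of the $n$-dimensional space $V^*/\R\xi$. This leaves three cases:
\begin{itemize}
\item[(a)] $Q_\xi\ge0$ has a one dimensional kernel, and $H$ is an open hemisphere of the great sphere $\{\xi=0\}$.
\item[(b)] $Q_\xi$ has signature $(n-1,1)$, and $H$ is one of the two cones on which the dual form is negative.
\item[(c)] $Q_\xi$ is positive definite, and $H$ is the whole great sphere $\{\xi=0\}$.
\end{itemize}

\subsection{The degenerate and the indefinite case}

\begin{prop}\label{casea}
In case (a) the geometry is a Minkowski geometry.
\end{prop}

\begin{proof}
Choose volume preserving coordinates $(\rho,t,\bx)$ with $t=\xi$ such that $\rho$ spans the kernel of $Q_\xi$, $P_1(\rho)=0$ and $H=\{(1,0,\ba)|\;\ba\in\R^m\}$. Regard the measures $\mu_\ba:=\mu_{(1,0,\ba),\xi}$ as measures on $\{(0,1,\bv)\}\cong\R^m$. By \eqref{Pk}
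\begin{equation}\label{flatmom}
\int(\bk\cdot\bv)^k\,d\mu_\ba=P_k\big(\bk\cdot\bx-(\bk\cdot\ba)\rho\big).
\end{equation}
By the choice of $\rho$ the mass, the barycenter and the covariance of $\mu_\ba$ are independent of $\ba$. According to (C2) the supports are uniformly bounded. Thus \eqref{flatmom} is a bounded polynomial in $\ba$, hence constant. It follows that $P_k(\bk\cdot\bx+s\rho)$ is independent of $s$. Comparing Taylor series gives $\Psi(\zeta)=\int\zeta^{-n-1}d\mu_0$ near $\xi$.

Lemma \ref{global} with $f=\mu_0$ and $\Omega_0=\{\rho>0\}$ shows that this chart lies in $\Omega$ and that $F$ is translation invariant on it. If $\Omega$ were larger, it would contain a point with $\rho=0$ and a timelike segment through this point transversal to $\{\rho=0\}$. The part of the segment in $\Omega_0$ would be a timelike ray of a Minkowski geometry. Such a ray has infinite length, a contradiction.
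\end{proof}

\begin{prop}\label{caseb}
In case (b) the geometry is an anti-de Sitter geometry.
\end{prop}

\begin{proof}
(i) Let $\eta\neq0$ satisfy $P_1(\eta)=Q_\xi(\eta)=0$. The $Q_\xi$-orthogonal complement of $\eta$ is $x^\perp/\R\xi$ for a point $x\in\partial H$, and it contains $\eta$. Choose $x_j\to x$ in $H$ and $\eta_j\to\eta$ with $\eta_j\in x_j^\perp$. By \eqref{Pk}, \eqref{supp} and \eqref{Hreg} one has $|P_k(\eta_j)|\le R^{k-2}P_2(\eta_j)\to0$ for $k\ge2$. Hence $\Psi(\xi+s\eta)=\Psi(\xi)$ for small $s$.

Case (b) is an open condition, so the same holds at all points near $\xi$. Rescale $\xi$ such that $\Psi(\xi)=1$ and consider the hypersurface $\Sigma:=\{\Psi=1\}$ near $\xi$. Its second fundamental form is a nonzero multiple of $Q$, so it is nondegenerate and indefinite. It has just been shown that $\Sigma$ contains a segment in every null direction.

Write $\Sigma$ as the graph of a function. The third derivative of this function vanishes on the null cone of the second derivative, and so it is divisible by the second derivative. Its trace free part, which up to a factor is the Fubini-Pick cubic form, therefore vanishes. By the theorem of Maschke, Pick and Berwald a nondegenerate hypersurface of dimension at least $2$ with vanishing cubic form lies in a quadric, see \cite[Chapter II, Theorem 4.5]{ns}. So there are a quadratic form $q\ne0$, a linear form $e$ and a constant $\kappa$ with
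\begin{equation}\label{quadric}
q(\zeta)+e(\zeta)\,\psi=\kappa\,\psi^2,\qquad\psi=\Phi(x,\zeta)^{-1/(n+1)},
\end{equation}
on an open subset of $\mathcal N$. By analyticity \eqref{quadric} holds on all of $\mathcal N$.

(ii) Fix $x\in\Omega$ with $q|_{x^\perp}\neq0$. This excludes at most finitely many points. Every $\zeta\in\partial C_x^*$ annihilates some $w\in\overline{C_x}\setminus\R x$. On $C_x$ the function $F(x,\cdot)$ is nondecreasing in the direction $w$, so the Laplace integral diverges at $\zeta$. By Fatou's lemma $\psi\to0$ at $\partial C_x^*$. Thus $q$ vanishes on $\partial C_x^*$.

A bounded open convex set whose boundary lies in the zero set of a nonzero polynomial of degree at most $2$ is an ellipsoid. Hence $\pm q|_{x^\perp}$ is Lorentzian, and $C_x^*$ is one of its time cones. By Lorentz invariance $\int_{C_x}e^{-\zeta}d_xv$ is a multiple of $|q(\zeta)|^{-n/2}$. On $C_x$ the function $F(x,\cdot)$ is bounded by a linear form. Differentiating the last integral in the direction of this form gives
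$$\Phi(x,\zeta)\le R\,|q(\zeta)|^{-n/2-1}$$
for bounded $\zeta\in C_x^*$. Since $n/2+1<n+1$, one obtains $q/\psi\to0$ at $\partial C_x^*$. Dividing \eqref{quadric} by $\psi$ shows that $e$ vanishes on $\partial C_x^*$, hence on $x^\perp$. Varying $x$ gives $e=0$. Then $\kappa\neq0$, and after rescaling $q$ one has $\Phi=q^{-(n+1)/2}$ on $\mathcal N$.

(iii) On the $q$-orthogonal complement of $\xi$ the form $Q_\xi$ is a positive multiple of $-q$. So $q$ has $2$ positive and $n-1$ negative squares. Let $b$ be the dual form on $V$. For every $x\in\Omega$ the form $q$ is positive on $C_x^*$, so by (ii) it has signature $(1,n-1)$ on $x^\perp$. Therefore $b(x,x)>0$, and $C_x$ is a time cone of anti-de Sitter space. By $O(b)$-invariance and homogeneity the Laplace transform of the anti-de Sitter metric is a constant multiple of $q^{-(n+1)/2}$. Hence $F$ is a constant multiple of this metric. The time orientation is continuous by Lemma \ref{cones}.

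By completeness $\Omega$ contains every timelike great circle of anti-de Sitter space which meets it. Any two points of a connected Lorentzian manifold are joined by a chain of timelike geodesic segments, regardless of orientation. Thus $\Omega=\{b(x,x)>0\}$.
\end{proof}

\subsection{The definite case}\label{secdef}

Assume (c). Identify $\{\xi=1\}$ with Euclidean $\R^n$, preserving the volume. Its space of translations is $\{\xi=0\}$. By \eqref{Hreg} every nonzero translation vector $w$ is a point of $\Omega$, and $\mu_w:=\mu_{w,\xi}$ is a measure on $\R^n/\R w$. Denote the projection onto this quotient by $\pi_w$.

\begin{lemma}\label{distribution}
There is a distribution $f$ with compact support on $\R^n$ such that $\Psi(\zeta)=\langle f,\zeta^{-n-1}\rangle$ near $\xi$ and $(\pi_w)_*f=\mu_w$ for all $w\neq0$. The convex hull $K$ of its support satisfies $\pi_w(K)=\supp\mu_w$ and is a convex body.
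\end{lemma}

\begin{proof}
By \eqref{cauchy} the series $E(\eta):=\sum_kP_k(i\eta)/k!$ defines an entire function of exponential type of the linear form $\eta$ on $\R^n$. Since $n\ge2$, every real $\eta$ annihilates some $w\ne0$. Then \eqref{Pk} gives $E(\eta)=\int e^{i\eta}d\mu_w$, so $|E(\eta)|\le P_0$. By the Paley-Wiener-Schwartz theorem $E(\eta)=\langle f,e^{i\eta}\rangle$ for a compactly supported distribution $f$. This implies $(\pi_w)_*f=\mu_w$ and $\langle f,\eta^k\rangle=P_k(\eta)$. The latter is the formula for $\Psi$.

The inclusion $\supp\mu_w\subseteq\pi_w(K)$ is clear. The converse is the support argument of \cite{str}. Let $\eta_0\neq0$ annihilate $w$ and satisfy $\eta_0<s_0$ on $\supp\mu_w$. Every $\eta$ near $\eta_0$ annihilates some $w'$ near $w$, and $\eta<s_0$ on $\supp\mu_{w'}$ by Lemma \ref{cones}. So $\langle f,\varphi\circ\eta\rangle=0$ for all smooth $\varphi$ with support in $(s_0,\infty)$. Differentiating in $\eta$ gives $\langle f,p^\alpha\varphi^{(|\alpha|)}(\eta_0(p))\rangle=0$. Every such $\varphi$ is the derivative of another one. Thus $(\varphi\circ\eta_0)f$ annihilates all polynomials, and so it vanishes. Hence $\eta_0\le s_0$ on $K$. This proves $\pi_w(K)\subseteq\supp\mu_w$, because the latter set is convex. As all projections of $K$ have interior points, so does $K$.
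\end{proof}

\begin{lemma}\label{positive}
The distribution $f$ is a nonnegative integrable function.
\end{lemma}

\begin{proof}
(i) Associate to $z=p+iw\in\C^n\setminus\R^n$ the real line $p+\R w$. Consider on $\C^n\setminus\R^n$ the distributions
$$g(p,w):=\int_\R f(p+sw)\,ds,\qquad u(p,w):=\int_\R\frac{f(p+sw)}{1+s^2}\,ds.$$
For fixed $w$ they are convolutions of $f$ with measures on $\R w$, and they depend continuously on $w$. Both vanish on the open set where the line misses $K$. By Lemma \ref{distribution} one has $g(p,w)=F(w,p)$. Further $p\in C_w$ if and only if $z$ belongs to
$$\mathcal D:=\{p+iw|\;w\ne0,\ (p+\R w)\cap\inte K\neq\emptyset\}.$$
The operators $2\partial_{z_j}$ and $2\partial_{\bar z_k}$ act on $f(p+sw)$ as $(1-is)\partial_{p_j}$ and $(1+is)\partial_{p_k}$. Therefore
\begin{equation}\label{levi}
4\,\partial_{z_j}\partial_{\bar z_k}u=\partial_{p_j}\partial_{p_k}g.
\end{equation}
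On $\mathcal D$ the function $g$ is concave in $p$. So $-u$ is represented there by a plurisubharmonic function.

(ii) Let $z_0=p_0+iw_0$ be a point whose line meets $K$ but not $\inte K$. It is claimed that $u$ is integrable near $z_0$ and that
\begin{equation}\label{bdry}
\limsup_{\mathcal D\ni z\to z_0}(-u(z))\le0.
\end{equation}
Choose a time chart $\{\rho=1\}$ around the point $w_0\in\Omega$ with $t=\xi$. The great circle through $w$ and $p$ has the coordinates $\ba=\bx(w)/\rho(w)$ and $\bv=\bx(p)-\rho(p)\ba$. The map $z\mapsto(\ba,\bv)$ is a submersion, and $g=L(0,\ba,\bv)/\rho(w)$. Hence $\Delta_pg$ is a combination of the distributions $\partial_{v_i}\partial_{v_j}L(0,\ba,\bv)$ with smooth coefficients.

In the coordinates $(t,\ba,\bv)$ the second identity in \eqref{sym} says that $D_t^iD_t^jL$ does not depend on $t$. As $L$ is weakly continuous in $t$, its value at $t=0$ equals its average against a bump function $\chi(t)$ of integral $1$. Thus $\partial_{v_i}\partial_{v_j}L(0,\cdot)$ is a sum of second derivatives of the functions
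$$\lambda\mapsto\int t^k\chi(t)\,d\tau_\lambda(t),\qquad k=0,1,2,$$
with signs. These functions are continuous, and they vanish on lines which are not timelike. Taking the trace in \eqref{levi} one obtains near $z_0$
$$\Delta u=\sum_{|\gamma|\le2}\partial^\gamma G_\gamma,$$
where $\Delta$ is the Laplacian of $\C^n$ and the $G_\gamma$ are continuous with $G_\gamma(z_0)=0$.

Given $\e>0$, cut off the $G_\gamma$ in a small ball around $z_0$ on which $|G_\gamma|\le\e$. The second derivatives of the Newton potential map $L^\infty$ boundedly to $BMO$, see \cite[Chapter IV]{stein}. So the Newton potential of the modified right hand side has $BMO$-norm at most $R\e$. Near $z_0$ it differs from $u$ by a harmonic function. Hence $u$ is locally integrable, and its mean oscillation is at most $R\e$ on all balls in a sufficiently small neighborhood of $z_0$.

Let $z\in\mathcal D$ be close to $z_0$, let $z'$ be a nearest point of $\partial\mathcal D$, and set $d:=|z-z'|$. The line of $z'$ is separated from $\inte K$ by a hyperplane with outer unit normal $\nu$. Since $K$ is bounded, the lines of all points within distance $d/R$ of $z'+d\nu/2$ miss $K$. So $u$ vanishes on a fixed fraction of the ball of radius $2d$ around $z$. The mean of $|u|$ over this ball is therefore at most $R\e$. The mean value inequality on the ball of radius $d$ gives $-u(z)\le R\e$. This proves \eqref{bdry}.

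(iii) Define $u^-:=\max\{-u,0\}$ on $\mathcal D$ and $u^-:=0$ elsewhere. By \eqref{bdry} this function is plurisubharmonic on $\C^n\setminus\R^n$. Any given point $\hat p+i\hat w$ with $\hat w\ne0$ lies on the smooth complex quadric
$$\Big\{z\,\Big|\;\sum_j(z_j-\hat p_j)^2=-|\hat w|^2\Big\}.$$
On this quadric one has $p-\hat p\perp w$ and $|w|^2=|\hat w|^2+|p-\hat p|^2$. So it has no real points, and the line of $z$ has distance $|p-\hat p|$ from $\hat p$. The restriction of $u^-$ to the quadric thus has compact support. It vanishes by the maximum principle.

The points considered in (ii) form a null set, so $u\ge0$ as a distribution. By continuity $u(\cdot,w)\ge0$ for every $w\ne0$. Since $u(\cdot,w)\to\pi f$ as $w\to0$, the distribution $f$ is a positive measure.

(iv) For almost every $p$ one has
$$\mathcal I(p):=\int_{|w|=1}g(p,w)\,dw=2\int|p-p'|^{1-n}\,df(p').$$
The left hand side is bounded by (C1). The right hand side is lower semicontinuous, so it is finite everywhere. Hence $f(B_r(p))=o(r^{n-1})$ for every $p$. Since $\partial K$ has finite $(n-1)$-dimensional Hausdorff measure, it follows that $f(\partial K)=0$.

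Further $f$ is a constant multiple of $(-\Delta)^{1/2}\mathcal I$ on $\R^n$. On $\inte K$ the function $\mathcal I$ is concave and thus locally Lipschitz. The operator $(-\Delta)^{1/2}$ maps $H^1$ to $L^2$, and its kernel is smooth off the diagonal. So $f\in L^2_{loc}(\inte K)$. Altogether the finite measure $f$ is absolutely continuous.
\end{proof}

\begin{prop}\label{casec}
In case (c) one has $\Omega=\Omega_K$, the function $f$ is admissible, and $\ell=\ell_f$.
\end{prop}

\begin{proof}
Lemma \ref{global} gives $\Omega_K\subseteq\Omega$ and $F(x,\cdot)=F_f(x,\cdot)$ almost everywhere for all $x\in\Omega_K$. Comparing supports yields $C_x=\inte(K+\R x)$.

If $\Omega$ were larger than $\Omega_K$, it would contain an open piece of $\partial K$ or $-\partial K$. So it would contain $x$ or $-x$ for a point $x\in\partial K$ with a unique supporting hyperplane. Since $\mathcal N$ is open, every element of the dual cone at that point is a limit of elements of dual cones at points of $\Omega_K$. Hence it is nonnegative on $K$, and it vanishes at $x$. So the dual cone lies in a single ray. This is impossible, since it is open in the $n$-dimensional space $x^\perp$.

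It remains to show that $F$ is continuous at the light cone. If $[x,x+\sigma v]\subset\Omega_K$, a substitution in \eqref{Ff} gives
\begin{equation}\label{along}
F_f(x+\sigma v,v)=\int_\R\frac{f(v+rx)}{(1-r\sigma)^2}\,dr.
\end{equation}
Locally uniformly in $(x,v)$ only bounded $r$ contribute. Since $f\ge0$, there is locally a $\delta>0$ with $F(x+\sigma v,v)\ge F(x,v)/2$ for $0\le\sigma\le\delta$. This holds at first almost everywhere, and then for all $v\in C_x$ by Theorem \ref{local}. Thus $F(x,v)\le2\delta^{-1}\ell(x,x+\delta v)$, and the continuity of $\ell$ implies the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{converse}

Propositions \ref{casea}, \ref{caseb} and \ref{casec} show that the list is exhaustive. The three cases exclude each other. Indeed the timelike lines are half circles in (1), whole circles in (2), and arcs shorter than a half circle in (3). In (3) the body $K$ is the component of $S\setminus\Omega$ at which the timelike lines end. The function $f$ is unique because its projections $(\pi_w)_*f$ determine its Fourier transform.

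For the converse, continuity, (T2) and (T3) are immediate in all three cases. For (T1) one uses the first variation formula
\begin{equation}\label{firstvar}
\partial_y\ell(x,y)=(\partial_vF)(y,y-x)
\end{equation}
in the sense of distributions on the open set $\{x\ll y\}$. It is trivial in case (1). It is standard for smooth metrics with straight geodesics, which covers case (2). In case (3) integrating \eqref{along} over $0\le\sigma\le1$ with $v=y-x$ gives \eqref{lf}. For smooth $f$ the derivative $\partial_wf$ is homogeneous of degree $-1$, so
$$\int_0^\infty\partial_wf(y-sx)\,\frac{ds}s=\int_0^\infty\partial_wf(ry-x)\,dr=(\partial_vF_f)(y,y-x)\,w.$$
Negative $r$ do not contribute to the last expression, since $-[x,y]$ misses the support of $f$. For general $f$ the formula follows by mollification.

Concavity and homogeneity give $(\partial_vF)(y,y-x)\,w\ge F(y,w)$ for $x\ll y$ and $w\in C_y$. Let $x\ll y\ll z$ be as in (T1) and set $y_\sigma:=y+\sigma(z-y)$. By \eqref{firstvar} and continuity, the function $\ell(x,y_\sigma)-\ell(y,y_\sigma)$ is nondecreasing as long as $x\ll y_\sigma$. In particular $\ell(x,y_\sigma)\ge\ell(x,y)>0$ persists up to $\sigma=1$, and (T1) follows.

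Completeness is clear in cases (1) and (2). If $f\ge\kappa>0$ on $K$, then $\ell_f$ is at least $\kappa$ times the logarithm of the cross ratio on timelike pairs. The latter diverges at both ends of every timelike line. \qed

\medskip

Finally consider the example in Section \ref{results}, with $K\subset\{\xi=1\}$. The second derivatives of $f$ are homogeneous of degree $-2$. Along a timelike line the Hessian
$$\partial_v^2F_f(x,v)=\int_\R\partial^2f(v+sx)\,ds$$
therefore depends only on $x\wedge v$. For $f=1_K$ this again follows by mollification. Every timelike line crosses $\{\xi=0\}$. So it suffices to check concavity for unit vectors $x\in\{\xi=0\}$ and $v\in\inte K$.

There $F_{1_K}(x,v)$ is the length of a chord of $K$. Since $\partial K$ has positive curvature, its Hessian is negative definite on $V/\operatorname{span}(x,v)$. The function $F_\varphi$ is smooth. Up to adding multiples of $x$ to $v$ it is supported in the compact set of pairs with $v\in\supp\varphi$. Hence the Hessian of $F_{1_K}+\e F_\varphi$ is negative definite on $V/\operatorname{span}(x,v)$ for small $|\e|$. Thus $1_K+\e\varphi$ is admissible, and it has a positive lower bound on $K$.

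\end{document}
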